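\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cK}{{\mathscr K}}
\newcommand{\cN}{{\mathscr N}}
\newcommand{\cX}{{\mathscr X}}
\newcommand{\dO}{{\mathcal O}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\cris}{{\mathrm{cris}}}
\newcommand{\dR}{{\mathrm{dR}}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
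\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Chow rings of symplectic varieties in positive characteristic]{Chow rings of birational irreducible symplectic varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Rie\ss, birational irreducible symplectic varieties over $\bC$ have isomorphic Chow rings. We prove this in every positive characteristic for varieties whose Hodge numbers of degree two behave as they do over $\bC$, with one further condition in the supersingular case. No lifting is assumed. The main step is a lifting theorem for birational maps between varieties with trivial canonical bundle. An explicit pair of fourfolds in characteristic two shows that the statement is false if all hypotheses are dropped.
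\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field. Following \cite{FL}, a smooth projective variety $X$ over $k$ is called \emph{irreducible symplectic} if its \'etale fundamental group is trivial and $H^0(X,\Omega_X^2)$ is spanned by a closed, nowhere degenerate form $\sigma$.

For $k=\bC$, Rie\ss\ proved that birational irreducible symplectic varieties have isomorphic graded Chow rings \cite[Theorem 3.2]{Ri}. Her proof rests on Huybrechts' theorem \cite[Theorem 4.6]{Hu}, and hence on periods and K\"ahler geometry. In characteristic $p>0$, Fu and Li obtained the same conclusion by specialization, under the assumption that the two varieties have lifts to characteristic zero which are still birational (see \cite[Proposition 3.14]{FL}, and compare \cite[Section 6]{FHL} for the known deformation types).

We replace this assumption by two conditions on the cohomology of one of the varieties. Write $h^{i,j}=\dim H^j(X,\Omega_X^i)$ and let $b_2$ be the second Betti number. We call $X$ \emph{supersingular} if Frobenius has no slope smaller than one on $H^2_\cris(X)$.
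\begin{itemize}
\item[(H1)] $h^{0,2}=1$ and $h^{1,1}=b_2-2$.
\item[(H2)] If $X$ is supersingular, then the pairing $H^1(T_X)\times H^1(\Omega^1_X)\to H^2(\dO_X)$ has rank at least three.
\end{itemize}
Over $\bC$, condition (H1) always holds, and the pairing in (H2) is perfect of rank $b_2-2$, which is at least five in all known examples. Our main result is Theorem \ref{thm:main}:

\begin{theorem*}
Let $X$ and $X'$ be birational irreducible symplectic varieties over an algebraically closed field of characteristic $p>0$, and assume that $X$ satisfies {\rm (H1)} and {\rm (H2)}. Then there is an invertible correspondence $Z$ which induces an isomorphism of graded rings $Z_*:\CH(X)\to\CH(X')$.
\end{theorem*}

The coefficients are integral, there is no restriction on $p$, on the dimension or on the deformation type, and neither variety is assumed to lift. We construct birational lifts and then apply Rie\ss' theorem to them.

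Lifting $X$ together with two line bundles is done by crystalline methods, modelled on the work of Deligne \cite{De} and Ogus \cite{Og} on K3 surfaces (Section \ref{sec:prep}). The main difficulty is to make the birational map follow. Over $\bC$ one would decompose it into flops and use vanishing theorems, but these tools and resolution of singularities are unavailable here. We prove the following statement, in which symplectic forms play no role (see Theorem \ref{thm:lift}):

\begin{theorem*}
Let $X$ and $X'$ be birational smooth projective varieties with trivial canonical bundle in characteristic $p$. Let $\cX$ be a projective lift of $X$ to characteristic zero with trivial canonical bundle, to which the transform of an ample line bundle on $X'$ extends. Then $X'$ has a lift which is birational to $\cX$.
\end{theorem*}

For threefolds, results of this kind were obtained by Hacon and Witaszek \cite{HW} from the minimal model program, assuming resolution of singularities. Our proof combines the lifting theorem for $+$-stable sections of \cite{BMP} with an induction in the style of Siu's proof of the invariance of plurigenera \cite{Si,Pa}. Noetherian induction on Frobenius roots of ideals takes the place of a log resolution, and fixed divisors are removed by means of the differentiability of the volume.

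It is natural to ask whether Rie\ss' theorem holds over every algebraically closed field, with no hypothesis at all. It does not (see Theorem \ref{thm:example}):

\begin{theorem*}
In characteristic two there are birational irreducible symplectic fourfolds whose graded Chow rings are not isomorphic.
\end{theorem*}

These fourfolds are not deformation equivalent, so Huybrechts' theorem fails for them as well. They violate (H1). We do not know whether (H2) can be omitted, nor whether there are counterexamples in odd characteristic.

\section{Preparations}\label{sec:prep}
From now on $k$ is algebraically closed of characteristic $p>0$. We write $W$ for its ring of Witt vectors, $F_W$ for the Frobenius of $W$, and $W_n=W/p^n$. Chow rings have integral coefficients. Our reference for crystalline cohomology is \cite{BO}.

In this section $X$ is an irreducible symplectic variety of dimension $d$ which satisfies (H1). We put $m=h^{1,1}=\dim H^1(T_X)$.

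\subsection{Cohomology in degree two}
Let $H=H^2_\cris(X/W)$, with Frobenius $\phi$, and let $F^\bullet$ be the Hodge filtration of $H^2_\dR(X)$.

\begin{lemma}\label{lem:coh}
\begin{enumerate}
\item[(a)] The groups $H$ and $H^3_\cris(X/W)$ are torsion free, so that $H/p^n=H^2_\cris(X/W_n)$. In the Hodge and conjugate spectral sequences, all differentials from or to total degree two vanish. Moreover $h^{1,0}=h^{0,1}=0$.
\item[(b)] If $X_n$ is a lift of $X$ to $W_n$, then all two-forms on $X_n$ are closed, they inject into $H^2_\dR(X_n/W_n)$, and $\sigma$ lifts to $X_n$.
\item[(c)] If $x\in H$ reduces to an element of $F^1$, then $\phi x\in pH$. The class of $\sigma$ has a lift $x\in H$ with $\phi x\in p^2H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $b_2\le\dim H^2_\dR(X)\le h^{2,0}+h^{1,1}+h^{0,2}=b_2$. The first equality gives torsion freeness by universal coefficients, and the second gives the vanishing of the differentials. Since $b_1=0$ and $H$ is torsion free, $H^1_\dR(X)=0$. No differential leaves total degree one, so $h^{1,0}=h^{0,1}=0$.

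(b) The module $H^2_\dR(X_n/W_n)=H/p^n$ has length $nb_2$, while $H^j(X_n,\Omega^i)$ has length at most $nh^{i,j}$. Thus equality holds for $i+j=2$, and all differentials from or to these groups vanish. The equality for $(i,j)=(2,0)$ forces $H^0(X_n,\Omega^2)\to H^0(X,\Omega^2)$ to be onto.

(c) Frobenius kills forms of positive degree modulo $p$, which gives the first claim. For the second we use the Nygaard filtration $\cN^i\subseteq W\Omega^\bullet_X$. Frobenius is divisible by $p^i$ on $\cN^i$, and there are exact triangles
$$\cN^1\to W\Omega^\bullet_X\to\dO_X\qquad\text{and}\qquad \cN^1\xrightarrow{\ p\ }\cN^2\to\Omega_X^{\ge2}$$
(see \cite[Section 8.1]{BMS}). By (a), the map $H\to H^2(\dO_X)$ is onto. Hence $H^3(\cN^1)$ injects into $H^3_\cris(X/W)$ and is torsion free. The boundary of $\sigma$ in $H^3(\cN^1)$ is killed by $p$, so $\sigma$ lifts to $H^2(\cN^2)$.
\end{proof}

Simple connectedness entered this proof only through $b_1=0$.

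\subsection{Deformations of $X$}
Brantner and Taelman \cite{BT} prove that a variety with trivial canonical bundle is unobstructed if its Hodge spectral sequence degenerates and its crystalline cohomology is torsion free. In the symplectic case, degree two is enough.

\begin{proposition}\label{prop:unobstructed}
The universal deformation ring of $X$ over $W$ is $W[[t_1,\dots,t_m]]$.
\end{proposition}

\begin{proof}
Since $H^0(T_X)=0$, this ring exists. Write it as $W[[t_1,\dots,t_m]]/\mathfrak a$. We show that every lift $X_n$ of $X$ to $W_n$ extends to $W_{n+1}$. The extensions then form a torsor under $H^1(T_X)=k^m$, so by induction $\mathfrak a$ vanishes on $(pW_n)^m$ for all $n$. This gives $\mathfrak a=0$.

Let $\xi\in H^2(T_X)$ be the obstruction to extending $X_n$. If $n=1$, then contraction with $\xi$ is, up to sign and Frobenius twist, the differential $H^0(\Omega^2_X)\to H^2(\Omega^1_X)$ of the conjugate spectral sequence \cite{AS}. This differential vanishes by Lemma \ref{lem:coh}(a). As $\sigma$ is nondegenerate, $\xi=0$.

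Let $n\ge2$. The $p^{n-1}$-th power of any line bundle on $X$ lifts to $X_n$, so we can embed $X_n$ into a projective space $P$ over $W_{n+1}$. Let $I$ be its ideal and $(\dO_D,\bar I)$ the divided power envelope, compatible with the divided powers on $(p)$. The complex $\dO_D\otimes\Omega_P^\bullet$ computes $H^*_\cris(X/W_{n+1})$ and has the subcomplex
$$\Fil^2=\big(\bar I^{[2]}\to\bar I\otimes\Omega^1_P\to\dO_D\otimes\Omega^2_P\to\cdots\big).$$
Locally $I$ is generated by $p^n$ and a part of a coordinate system, and the divided powers of $p^n$ of order at least two vanish in $W_{n+1}$. Hence the quotient by $\Fil^2$ is
$$C=\big(\dO_P/I^2\to\Omega^1_P|_{X_n}\big).$$
It surjects onto $\Omega^{\le1}_{X_n}$, and the kernel is quasi-isomorphic to $p^n\cdot\dO_P/I^2\cong\dO_X$.

Choose a lift $\sigma_n$ of $\sigma$ to $X_n$, and a lift $a\in H^2_\cris(X/W_{n+1})$ of its class. The image of $a$ in $H^2(C)$ comes from $H^2(\dO_X)$. Since $H^2_\dR(X)\to H^2(\dO_X)$ is onto, we can make this image zero by adding a multiple of $p^n$ to $a$. Then $a$ lifts to a class $\tilde a\in H^2(\Fil^2)$. By Lemma \ref{lem:coh}(b), the image of $\tilde a$ in $H^0(X_n,\Omega^2)$ is $\sigma_n$.

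Consider the complex $\mathbb L=(I/I^2|_X\to\Omega^1_P|_X)$ in degrees $-1$ and $0$. Its cohomology sheaves are $\dO_X$ and $\Omega^1_X$, and its class in $\mathrm{Ext}^2(\Omega^1_X,\dO_X)$ is $\pm\xi$. The rules $x\eta\mapsto x\otimes\eta$ in degree one and $\alpha\wedge\beta\mapsto\alpha\otimes\beta-\beta\otimes\alpha$ in degree two define a map of complexes $\Fil^2\to(\mathbb L\otimes\Omega^1_X)[-2]$. It sends $\tilde a$ to a morphism $T_X\to\mathbb L$ whose composition with $\mathbb L\to\Omega^1_X$ is the isomorphism given by $\sigma$. So $\mathbb L$ splits and $\xi=0$.
\end{proof}

\subsection{Lifting $X$ together with two line bundles}
The next proof is a variant of the arguments in \cite{De} and \cite[Section 2]{Og}. We use classes of curves instead of classes of divisors, because the pairing in (H2) may be degenerate.

\begin{proposition}\label{prop:twobundles}
Assume {\rm (H1)} and {\rm (H2)}. Let $L$ and $L'$ be numerically independent line bundles on $X$, with $L$ ample. Then $(X,L,L')$ has a smooth projective lift $\cX$ over a discrete valuation ring $R$ which is finite over $W$. The bundle $\omega_{\cX/R}$ is trivial, and the geometric generic fibre is irreducible symplectic.
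\end{proposition}

\begin{proof}
Since $h^{0,1}=0$ and $h^{0,2}=1$, each line bundle imposes one equation on the universal deformation (as in \cite{De}). So the deformation ring of the triple is $W[[t_1,\dots,t_m]]/(f_1,f_2)$. By Artin's algebraization theorem, this is the completed local ring at a point $o$ of a $W$-scheme of finite type which carries a smooth projective family of triples. We may assume that its Kodaira--Spencer map $\kappa$ is injective at every point. Let $B$ be a reduced irreducible component through $o$. Then $\dim B\ge m-1$. To obtain the lift, it suffices to show that $p\ne0$ on $B$. Suppose that $p=0$ on $B$.

\smallskip\noindent\emph{Step 1: a lattice of horizontal forms.}
By semicontinuity and the inequalities in the proof of Lemma \ref{lem:coh}(a), the Hodge numbers of degree two are constant near $o$. We shrink $B$ so that all fibres $X_y$ are symplectic and Lemma \ref{lem:coh} applies to them. Let $B^\circ\subseteq B$ be a smooth affine open subset, and let $\cH$ be the value of the second relative crystalline cohomology on a formal lift of $B^\circ$ to $W$. It is locally free and commutes with base change. Indeed, near a closed point $y$, represent crystalline cohomology by a complex of free modules whose differentials vanish at $y$. The term of degree two has rank $b_2$. So the two adjacent differentials vanish at all $W$-points above $y$, and therefore identically.

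For $N\in\Lambda=\bZ L\oplus\bZ L'$, the linear form $x\mapsto\int x\,c_1(N)\,c_1(L)^{d-2}$ on $\cH$ is horizontal. By the Hodge index theorem, the induced pairing on $\Lambda$ is nondegenerate. Hence $\Gamma=(\Lambda\otimes\bQ_p)\cap\cH^\vee$ is a free $\bZ_p$-module of rank two. Let $\gamma_1,\gamma_2$ be a basis. At every closed point of $B^\circ$ we have
\begin{equation}\label{eq:gamma}
\gamma(\phi x)=p\,F_W(\gamma(x))\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
Let a bar denote reduction modulo $p$. After shrinking $B^\circ$, no nonzero element of $\Gamma/p$ vanishes at any point, and $\cK=\ker\bar\gamma_1\cap\ker\bar\gamma_2$ is a horizontal subbundle of $\bar\cH$ whose formation commutes with passing to fibres.

\smallskip\noindent\emph{Step 2: we have $\cK_y\subseteq F^1_y$ at every closed point $y\in B^\circ$.}
By \eqref{eq:gamma} and Lemma \ref{lem:coh}(c), the $\bar\gamma_i$ vanish on $F^2$. Being horizontal, they also vanish on $\nabla_v\sigma$ for every tangent vector $v$ at $y$. This class lies in $F^1_y$, and its image in $H^1(\Omega^1_{X_y})$ is the contraction of $\sigma$ with $\kappa(v)$. So the $\bar\gamma_i$ vanish on a subspace of $F^1_y$ of codimension at most one. Hence some nontrivial combination $a_1\bar\gamma_1+a_2\bar\gamma_2$ with $a_i\in k$ vanishes on the hyperplane $F^1_y\subset\bar\cH_y$. If it is nonzero on $\bar\cH_y$, we are done.

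Otherwise $(a_1:a_2)\notin\bP^1(\bF_p)$. Let $x$ be a crystalline class with $\bar x\in F^1_y$, and write $\phi x=px'$. By \eqref{eq:gamma}, evaluating the combination on $x'$ gives $\sum a_i\bar\gamma_i(\bar x)^p=0$. Evaluating it on $x$ gives $\sum a_i^p\bar\gamma_i(\bar x)^p=0$. These two relations are independent, so the nonzero form $\bar\gamma_1$ vanishes on $F^1_y$. This completes Step 2.

\smallskip\noindent\emph{Step 3: contradiction to {\rm (H2)}.}
Let $H_0\subset H^2_\cris(X_y/W)$ be the common kernel of $\gamma_1$ and $\gamma_2$. It is saturated and stable under $\phi$, and its reduction lies in $F^1_y$. Hence $\phi H_0\subseteq pH_0$. The quotient by $H_0$ has slope one by \eqref{eq:gamma}. So $X_y$ is supersingular for all $y\in B^\circ$. Newton polygons rise under specialization \cite{Cr2}, so $X$ is supersingular too.

Since $\cK$ is horizontal and contained in $F^1$, the image of $\kappa$ in $H^1(T_{X_y})$ pairs to zero with the image of $\cK_y$ in $H^1(\Omega^1_{X_y})$. Both subspaces have codimension at most one. Thus the pairing has rank at most two on $B^\circ$, and by semicontinuity also at $o$. This contradicts (H2), so the lift $\cX$ exists.

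\smallskip
By semicontinuity and the Hodge decomposition, the generic fibre of $\cX$ has $h^{2,0}=1$ and $h^{0,1}=0$. In particular $\sigma$ lifts to a nondegenerate form on $\cX/R$, and $\omega_{\cX/R}$ is trivial. In characteristic zero, a smooth projective symplectic variety with $h^{2,0}=1$ and $h^{0,1}=0$ is simply connected \cite{Sc}.
\end{proof}

\section{Lifting birational maps}\label{sec:lift}
In this section $X$ and $X'$ are birational smooth projective varieties of dimension $d\ge1$ with trivial canonical bundle. The birational map pulls back a volume form to a volume form. It is therefore \'etale, and hence an open immersion, wherever it is defined. So $X$ and $X'$ share an open subset $U$ whose complement has codimension at least two in each. We use $U$ to identify their line bundles, their spaces of sections and their prime divisors.

\subsection{Notation and formulation of the theorem}
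Let $R$ be a complete discrete valuation ring with residue field $k$ and fraction field $K$ of characteristic zero.

\begin{theorem}\label{thm:lift}
Let $\cX$ be a smooth projective lift of $X$ over $R$ with $\omega_{\cX/R}$ trivial. Assume that some line bundle which is ample on $X'$ extends to $\cX$. Then $X'$ has a smooth projective lift $\cX'$ over $R$ such that $\cX'_K$ is birational to $\cX_K$.
\end{theorem}

Fix line bundles $L$ and $L'$ on $\cX$ such that $L$ is very ample on $\cX$ and $L'$ is very ample on $X'$. Let $\Lambda$ be the free abelian group on $L$ and $L'$. For $M\in\Lambda$ put
$$A(M)=H^0(X,M)=H^0(X',M),\qquad V(M)=\mathrm{im}\big(H^0(\cX,M)\to A(M)\big).$$
Then $V=\bigoplus V(M)$ is a subring of the graded domain $A=\bigoplus A(M)$, and
$$\dim_kV(M)=h^0(\cX_K,M).$$
A product of subspaces of $A$ means the span of the products of their elements. A volume form turns the trace $F_*\omega_X\to\omega_X$ of Frobenius into a map $\theta:F_*\dO_X\to\dO_X$. It induces maps
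$$\theta:A(pM)\to A(M)\qquad\text{with}\qquad\theta(u^ps)=u\,\theta(s).$$
These can be computed on $U$, so they are the same for $X$ and $X'$.

\subsection{Liftable sections and the trace}
\begin{lemma}\label{lem:test}
Let $M\in\Lambda$ be ample on $X$ or on $X'$. There is an integer $j_0$ such that every nonzero homogeneous ideal $I$ of $\bigoplus_{j\ge0}A(jM)$ with $\theta(I_{pj})\subseteq I_j$ for all $j$ contains $A(jM)$ for all $j\ge j_0$.
\end{lemma}

\begin{proof}
Extend $\theta$ by zero to the degrees $j$ which are prime to $p$. Among the nonzero ideals stable under $\theta$ there is a smallest one, the test ideal, and its formation commutes with localization (see \cite{ST}). The punctured cone is smooth, and on it $\theta$ is the trace attached to a volume form. So the test ideal is the unit ideal away from the vertex.
\end{proof}

Let $J(M)\subseteq A(M)$ be the subspace of those $s$ which satisfy
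$$\theta^e(sv)\in V\qquad\text{for all }e\ge0\text{ and all }v\in V(N)\text{ with }M+N\in p^e\Lambda.$$
Then $J=\bigoplus J(M)$ is an ideal of $V$. It is stable under $\theta$, because $\theta(s)v=\theta(sv^p)$.

To see that $J$ is nonzero we use a result of \cite{BMP}. For an effective $\bQ$-divisor $\Delta$ on $X$, let $B^0(\Delta;M)\subseteq A(M)$ be the intersection of the images of the trace maps
$$H^0\big(Y,\omega_Y(f^*M-\lfloor f^*\Delta\rfloor)\big)\longrightarrow H^0(X,\omega_X\otimes M)=A(M),$$
where $f:Y\to X$ runs through the finite surjective morphisms from normal varieties. Applied to the divisor $X\subset\cX$, \cite[Theorem 7.2]{BMP} gives the following.
\begin{itemize}
\item[$(*)$] \emph{If $\Delta$ is an effective $\bQ$-divisor on $\cX$ whose support does not contain $X$, and if $M-\Delta$ is ample on $\cX$, then $B^0(\Delta|_X;M)\subseteq V(M)$.}
\end{itemize}

\begin{lemma}\label{lem:ample}
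We have $A(aL)\subseteq J$ for all $a\gg0$.
\end{lemma}

\begin{proof}
For each $f:Y\to X$, the images of the spaces $H^0(Y,\omega_Y(af^*L))$ form a nonzero ideal of $\bigoplus_aA(aL)$. This ideal is stable under $\theta$, since the trace of $f$ commutes with the traces of Frobenius. By Lemma \ref{lem:test}, $B^0(0;aL)=A(aL)$ for $a\gg0$.

Let $s\in A(aL)$ and $0\ne v\in V(p^eM-aL)$. Let $\Delta$ be $p^{-e}$ times the divisor of a lift of $v$. Then $M-\Delta\sim_\bQ p^{-e}aL$ is ample. Given $f$, write $s$ as the trace of some $s'\in H^0(Y,\omega_Y(af^*L))$. The $e$-th Frobenius trace of $Y$ sends $s'f^*v$ to a section of $\omega_Y(f^*M-\lfloor f^*\Delta|_X\rfloor)$, whose trace to $X$ is $\theta^e(sv)$. So $\theta^e(sv)\in B^0(\Delta|_X;M)$, and $(*)$ applies.
\end{proof}

\subsection{The induction}
Let $M\in\Lambda$ be big on $\cX_K$, so that $V(jM)\ne0$ for all $j\gg0$. For a prime divisor $E\subset X$, let $\ord_EV(jM)$ be the smallest order of vanishing along $E$ of an element of $V(jM)$. By subadditivity we can define
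$$\nu_E(M)=\lim_j\tfrac1j\ord_EV(jM)=\inf_j\tfrac1j\ord_EV(jM).$$
This function is homogeneous and subadditive, and we extend it to rational classes.

\begin{proposition}\label{prop:induction}
Let $M\in\Lambda$ be big on $\cX_K$, and assume that $\nu_E(M)<1$ for all $E$. Then there are $i>0$ and $0\ne c\in A(iM)$ such that $c\cdot A(M)^j\subseteq J$ for all $j\ge0$.
\end{proposition}

\begin{proof}
For $q=p^e$ and an ideal sheaf $\fb\subseteq\dO_X$, put $\fb^{[1/q]}=\theta^e(F^e_*\fb)$. As $X$ is smooth, this is the smallest ideal sheaf whose Frobenius power $(\ )^{[q]}$ contains $\fb$. Call a nonzero ideal sheaf $\fc$ \emph{admissible} if for all $a\gg0$ and all homogeneous $u\in A$,
$$u\cdot A(aL)\subseteq J\quad\Longrightarrow\quad u\cdot H^0\big(X,\fc(M+aL)\big)\subseteq J.$$
We will show that $\dO_X$ is admissible.

\smallskip\noindent\emph{Step 1: there is an admissible ideal which is trivial in codimension one.}
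For $j\gg0$, the fixed divisors of the spaces $V(jM)$ have only finitely many components in total. Indeed, each of these spaces contains a product of elements from a fixed finite set of nonzero sections. Hence there is a power $q=p^e$ such that the base ideal $\fb$ of $V(qM)$ vanishes to order less than $q$ along every prime divisor. Then $\fc_1=\fb^{[1/q]}$ is trivial in codimension one. For $a\gg0$, Serre vanishing gives
$$H^0\big(\fc_1(M+aL)\big)=\theta^e H^0\big(\fb(qM+qaL)\big)=\theta^e\big(V(qM)\cdot A(aL)^q\big).$$
If $u\cdot A(aL)\subseteq J$, then the product of $u$ with this space is $\theta^e\big(V(qM)\cdot(uA(aL))^q\big)\subseteq J$. So $\fc_1$ is admissible.

\smallskip\noindent\emph{Step 2: if $\fc$ is admissible, then so is $\fc'=(\fc^q)^{[1/q]}$, for every $q=p^e$.}
For $a\gg0$, Serre vanishing on $X$ and on $X^q$ gives
$$H^0\big(\fc'(M+aL)\big)=\theta^eH^0\big(\fc^q(qM+qaL)\big)=\theta^e\big(H^0(\fc(M+aL))^q\big).$$
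If $u\cdot A(aL)\subseteq J$, then the product of $u$ with this space is $\theta^e\big((uH^0(\fc(M+aL)))^q\big)\subseteq J$.

\smallskip\noindent\emph{Step 3: the unit ideal is admissible.}
Let $\fc$ be maximal among the admissible ideals containing $\fc_1$. Since $(\fc^q)^{[1/q]}\supseteq\fc$, Step 2 shows that equality holds. This means that $\fc^q=\fc^{[q]}$ for all $q=p^e$. Suppose $\fc\ne\dO_X$, and localize at a generic point of its zero locus. There $\fc$ is primary to the maximal ideal of a local ring of dimension at least two. Its analytic spread is thus at least two, so the minimal number of generators of $\fc^q$ tends to infinity with $q$. For $\fc^{[q]}$ this number is bounded, a contradiction.

\smallskip
Fix $a\gg0$. By Step 3, $u\cdot A(aL)\subseteq J$ implies $u\cdot A(M)\cdot A(aL)\subseteq J$. Starting from Lemma \ref{lem:ample}, we get $A(M)^j\cdot A(aL)\subseteq J$ for all $j$. Since $M$ is big on $\cX_K$, we have $V(iM-aL)\ne0$ for some $i>0$. Any nonzero $c\in V(iM-aL)\cdot A(aL)$ has the required property.
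\end{proof}

\subsection{Fixed divisors}
Put $M_t=(1-t)L+tL'$. For $t\in[0,1]$ this class is big on $X$. Call a rational number $t\in[0,1]$ \emph{good} if $M_t$ is big on $\cX_K$ and $\nu_E(M_t)=0$ for all $E$.

\begin{proposition}\label{prop:good}
Every rational $t\in[0,1)$ is good.
\end{proposition}

\begin{proof}
Since $L$ is ample on $\cX$, all small $t$ are good, and every rational number between $0$ and a good number is good. Let $t_0>0$ be the supremum of the good numbers, and suppose that $t_0<1$.

\smallskip\noindent\emph{Step 1: the volumes agree to first order at $t_0$.}
Let $t$ be good, and let $M\in\Lambda$ be a positive multiple of $M_t$. By Proposition \ref{prop:induction},
$$\vol_{\cX_K}(M)\ge\lim_j\frac{\dim A(M)^j}{j^d/d!}.$$
We let $M$ grow and apply Fujita approximation in the form of \cite[Theorem 3.3]{LM}, which holds in any characteristic. This gives $\vol_{\cX_K}(M_t)\ge\vol_X(M_t)$. The opposite inequality is trivial. So the continuous functions
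$$f(t)=\vol_{\cX_K}(M_t)^{1/d}\qquad\text{and}\qquad g(t)=\vol_X(M_t)^{1/d}$$
agree on $[0,t_0]$. In particular $M_{t_0}$ is big on $\cX_K$, and $f$ is differentiable at $t_0$ by \cite[Theorem A]{BFJ}. The function $g$ is concave on $[0,1]$ by \cite[Corollary 4.12]{LM}, so it lies below the tangent to $f$ at $t_0$. Hence
\begin{equation}\label{eq:small}
\vol_X(M_t)-\vol_{\cX_K}(M_t)=o(t-t_0)\qquad\text{as }t\searrow t_0.
\end{equation}

\smallskip\noindent\emph{Step 2: fixed divisors cost volume.}
Fix a rational $t_1\in(t_0,1)$ such that $M_{t_1}$ is big on $\cX_K$, and consider rational $t\le t_1$. Choose a nonzero element of $V$ whose degree is a positive multiple of $M_{t_1}$. Then $\nu_E(M_t)=0$ unless $E$ is one of the finitely many components of its divisor.

Let $E$ be such a component. Choose $n>0$ such that $nL-E$ is base point free on $X$, and put $\epsilon=(1-t_1)/2n$. For $r$ sufficiently divisible and $0\le j\le\epsilon r$, write
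$$rM_t-jE=j(nL-E)+rtL'+\big(r(1-t)-jn\big)L.$$
The first two summands have sections on $X$ which do not vanish along $E$. The last coefficient is at least $r(1-t_1)/2$. Therefore
$$h^0(X,rM_t-jE)-h^0(X,rM_t-(j+1)E)\ge c_0r^{d-1}$$
for a constant $c_0>0$ independent of $r$, $j$ and $t$. All elements of $V(rM_t)$ vanish to order at least $r\nu_E(M_t)$ along $E$. Summing over $j$, we obtain
$$\vol_X(M_t)-\vol_{\cX_K}(M_t)\ge d!\,c_0\min\{\epsilon,\nu_E(M_t)\}.$$
Together with \eqref{eq:small}, this gives $\max_E\nu_E(M_t)=o(t-t_0)$ as $t\searrow t_0$.

\smallskip\noindent\emph{Step 3: a good number beyond $t_0$.}
For a large integer $r$, put $t=(\lfloor rt_0\rfloor+1)/r$ and $M=rM_t\in\Lambda$. Then $0<t-t_0\le1/r$, so $\max_E\nu_E(M)$ tends to zero as $r$ grows. Thus Proposition \ref{prop:induction} applies to $M$ for $r\gg0$, and gives $c\cdot A(M)^j\subseteq V$ for all $j$. The spaces $A(L)$ and $A(L')$ have no base points on $U$, so $A(M)$ has no fixed divisor. It follows that $\nu_E(M)=0$ for all $E$. So $t>t_0$ is good, a contradiction.
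\end{proof}

\subsection{Proof of Theorem \ref{thm:lift}}
For $n\gg0$, the class $M=L+nL'$ is ample on $X'$. Replace it by a multiple so that $A'=\bigoplus_{j\ge0}A(jM)$ is generated in degree one. By Propositions \ref{prop:good} and \ref{prop:induction}, the ideal
$$I=\{s\in A'\mid sA'\subseteq J\}$$
is nonzero. It is stable under $\theta$, because $u\,\theta(s)=\theta(u^ps)$. Lemma \ref{lem:test} now shows that $V(jM)=A(jM)$ for $j\gg0$. After passing to a further multiple of $M$, this holds for all $j\ge0$.

The flat $R$-algebra $\bigoplus_{j\ge0}H^0(\cX,jM)$ therefore reduces to $A'$. By Nakayama's lemma it is generated in degree one. Let $\cX'$ be its $\Proj$. This scheme is flat and projective over $R$ with special fibre $X'$, and hence it is smooth. Since $M$ is big on $\cX_K$, the natural map $\cX_K\dashrightarrow\cX'_K$ is birational.\qed

\section{Main theorem}
\subsection{Formulation of the theorem}
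Let $\Delta_X$ be the diagonal of $X$. Let $\delta_X$ be the small diagonal in $X^3$, regarded as the correspondence from $X\times X$ to $X$ which induces the intersection product.

\begin{theorem}\label{thm:main}
Let $X$ be an irreducible symplectic variety of dimension $d$ over $k$ which satisfies {\rm (H1)} and {\rm (H2)}. Let $X'$ be a smooth projective variety with trivial canonical bundle which is birational to $X$. Then there is a class $Z\in\CH^d(X\times X')$ such that
\begin{equation}\label{eq:Z}
\begin{gathered}
Z^t\circ Z=\Delta_X,\qquad Z\circ Z^t=\Delta_{X'},\qquad Z\circ\delta_X=\delta_{X'}\circ(Z\times Z),\\
Z_*c_i(T_X)=c_i(T_{X'})\quad\text{for all }i.
\end{gathered}
\end{equation}
In particular, $Z_*:\CH(X)\to\CH(X')$ is an isomorphism of graded rings.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}
Choose $L$ ample on $X$ and $L'$ ample on $X'$. If they are numerically proportional on $X$, then $L'$ is ample on both varieties and $X\cong X'$. Otherwise, Proposition \ref{prop:twobundles} and Theorem \ref{thm:lift} provide smooth projective lifts $\cX$ and $\cX'$ over $R$ with birational generic fibres, and $\cX_{\bar K}$ is irreducible symplectic. The canonical bundle of $\cX'_{\bar K}$ is numerically trivial and has a nonzero section, so it is trivial. By birational invariance of the fundamental group and of global forms, $\cX'_{\bar K}$ is irreducible symplectic as well.

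For birational irreducible symplectic varieties over $\bC$, a class satisfying \eqref{eq:Z} is constructed in \cite[Section 3.3 and Lemma 4.4]{Ri}. The same then holds over $\bar K$. To see this, descend the varieties and the birational map to a countable algebraically closed subfield $K_0\subseteq\bar K$, and embed $K_0$ into $\bC$. Spread the cycle and the rational equivalences out over a smooth $K_0$-variety, and restrict them to a $K_0$-point.

After a finite extension of $R$, which does not change the residue field, the cycle and the identities \eqref{eq:Z} are defined over $K$. For smooth proper $R$-schemes, specialization of Chow groups commutes with products, pull-backs, push-forwards and Chern classes \cite[Section 20.3]{Fu}. So the specialization of this cycle satisfies \eqref{eq:Z}.\qed

\section{First applications}
We first note that the hypotheses are satisfied by almost all reductions of varieties from characteristic zero.

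\begin{corollary}
Consider a smooth projective family over a scheme of finite type over $\bZ$. Assume that its geometric fibres of characteristic zero are irreducible symplectic with $b_2\ge5$. Then for all but finitely many $p$, Theorem \ref{thm:main} applies to every geometric fibre $X$ of characteristic $p$ and to all its smooth projective birational models with trivial canonical bundle.
\end{corollary}

\begin{proof}
The Hodge numbers, the existence of $\sigma$ and the rank of the pairing in (H2) are constructible on the base. For almost all $p$, every fibre of characteristic $p$ is a specialization of a fibre of characteristic zero. It is therefore simply connected and has the same Betti numbers.
\end{proof}

Here the birational models need not occur in the given family. Next we extend the application in \cite[Section 4]{Ri} to the conjectures of Beauville and Voisin.

\begin{corollary}
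Let $X$ and $X'$ be as in Theorem \ref{thm:main}, and let $\ell\ne p$. The $\ell$-adic cycle class map is injective on the subalgebra of $\CH(X)\otimes\bQ$ generated by divisors if and only if the same holds for $X'$. This is also true for the subalgebra generated by divisors and the Chern classes of the tangent bundle.
\end{corollary}

\begin{proof}
By \eqref{eq:Z}, the correspondence $Z$ identifies these subalgebras. It also induces a compatible isomorphism in cohomology.
\end{proof}

Theorem \ref{thm:lift} also applies to Calabi--Yau varieties of any dimension.

\begin{corollary}
Let $X$ and $X'$ be birational smooth projective varieties over $k$ with trivial canonical bundle, and assume that $H^1(\dO_X)=H^2(\dO_X)=0$. If $X$ has a smooth projective lift over $R$, then so does $X'$.
\end{corollary}

\begin{proof}
Every line bundle on $X$ extends uniquely to the lift.
\end{proof}

\section{A counterexample in characteristic two}
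In this section $p=2$.

\begin{theorem}\label{thm:example}
There are birational irreducible symplectic fourfolds $X$ and $X'$ over $k$ such that $\CH(X)$ and $\CH(X')$ are not isomorphic as graded rings. For $\ell\ne2$, their graded $\ell$-adic cohomology algebras are not isomorphic either.
\end{theorem}

We take for $X$ the double cover of the Hilbert square of an Enriques surface. Over $\bC$, such a cover is a Calabi--Yau manifold without two-forms \cite{OS}. Hilbert schemes of Enriques surfaces in characteristic two were used as a source of unusual symplectic varieties in \cite{Sr}.

\subsection{An Enriques surface}
Consider the Weierstrass fibration over $\bP^1_s$ given by
$$y^2+sxy+y=x^3+s^4x+s.$$
In the coordinates $x/s^2$ and $y/s^3$, its fibre over $\infty$ is the smooth curve $E:y^2+xy=x^3+x$. The total space is smooth. Indeed, at a singular point the partial derivatives would give $x=1/s$, $y=s$ and $s^6+s^4+1=0$, while the equation would give $s^6+s^5+s^4+1=0$.

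Pull the fibration back along $s=t^2+t$, which is \'etale away from $\infty$. The result is a smooth Weierstrass fibration with fundamental line bundle $\dO(2)$, that is, a K3 surface $\tilde S$. The deck involution $\tau$ sends the section $P=(0,t)$ to $(0,t+1)=-P$. So the composition $\iota$ of $\tau$ with translation by $P$ is an involution. It moves all fibres other than $E$, and it acts on $E$ as translation by the point $(0,0)$ of order two. Hence $\iota$ is free, and $S=\tilde S/\iota$ is an Enriques surface. In particular $\rho(S)=b_2(S)=10$ \cite{CDL}. Since $-1=1$, the two-form $\omega$ of $\tilde S$ descends to $S$.

The induced fibration $S\to\bP^1_s$ has integral fibres of arithmetic genus one over all finite points. Its fibre over $\infty$ is $2F$, where $F=E/\iota$ is a smooth elliptic curve. The image $D\subset S$ of the zero section satisfies $D\cdot F=1$.

\subsection{The fourfold $X$}
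The form $\omega_1+\omega_2$ on $S\times S$ induces a symplectic form $\sigma$ on $S^{[2]}$, also in characteristic two. To check this near a non-reduced subscheme, take suitable \'etale coordinates $x,y$ on $S$. The coefficients of the ideals $(x^2-ax+b,\ y-c-ex)$ are then \'etale coordinates on $S^{[2]}$. If $\omega=f\,dx\wedge dy$, we have
$$\sigma=\sum_{i=1}^2f(x_i,y_i)\,dx_i\wedge(dc+x_i\,de).$$
This form is regular. Indeed, every function of the ordered pair is a combination of $1$ and $x_1$ with symmetric coefficients, and $\sum dx_i=da$ and $\sum x_i\,dx_i=a\,da-db$. The Pfaffian of $\sigma$ is the unit $\pm f(x_1,y_1)f(x_2,y_2)$.

Let $\hat X$ be the blow-up of $\tilde S\times\tilde S$ along the diagonal and the graph of $\iota$, with exceptional divisors $e_1$ and $e_2$. The Hilbert scheme $S^{[2]}$ is the quotient of $\hat X$ by the group of order eight generated by $(\iota,1)$ and the exchange $\varsigma$ of the factors. The only nontrivial elements with fixed points are $\varsigma$ and $\varsigma\circ(\iota,\iota)$, whose fixed loci are $e_1$ and $e_2$. They generate a subgroup $G$ of order four. So
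$$X=\hat X/G\longrightarrow S^{[2]}$$
is an \'etale double cover, and $X$ is symplectic. As $\hat X$ is simply connected and $G$ is generated by elements with fixed points, $X$ is simply connected. Finally, $H^0(X,\Omega_X^2)$ injects into $H^0(\tilde S\times\tilde S,\Omega^2)^G=k(\omega_1+\omega_2)$. Hence $X$ is irreducible symplectic.

\subsection{The flop}
The surface $F^{[2]}\subset S^{[2]}$ is Lagrangian, and it is a $\bP^1$-bundle over $\Pic^2(F)$. Its preimage $\Sigma\subset X$ is irreducible, because it is dominated by $E\times E$. So $\Sigma$ is a Lagrangian $\bP^1$-bundle over a smooth connected curve. Let $C$ be a ruling, and put $\lambda(M)=M\cdot C$. The line bundle $N$ on $X$ induced by $\dO(D)\boxtimes\dO(D)$ has $\lambda(N)=1$.

\begin{lemma}
There is a birational morphism $\pi:X\to Y$ onto a normal projective variety whose positive-dimensional fibres are, as sets, exactly the rulings of $\Sigma$.
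\end{lemma}

\begin{proof}
Let $\mathcal M$ be the determinant of the tautological bundle $\dO(2D)^{[2]}$. We examine it on the fibres of $S^{[2]}\to\Sym^2\bP^1_s$. Over a pair of distinct points, it is an exterior product of ample line bundles.

Consider the fibre over $2[s]$ with $s\ne\infty$. The bundle $\dO(2D)$ has degree four on $S_s$, so it embeds the double curve $2S_s$ into a projective space, and the image contains no line. Sending a subscheme of length two to the line which it spans is therefore a finite morphism to a Grassmannian. The pull-back of the Pl\"ucker bundle is $\mathcal M$, which is thus ample on this fibre.

The fibre over $2[\infty]$ is supported on $F^{[2]}\cup\bP(T_S|_F)$. On the second component, $\mathcal M$ is the tautological quotient of $\Omega^1_S(4D)|_F$. This bundle is an extension of line bundles of degree four, so $\mathcal M$ is ample there. On $F^{[2]}$, the two sections of $\dO_F(2D)$ give a section of $\mathcal M$ which vanishes exactly on the ruling $|\dO_F(2D)|$. So $\mathcal M|_{F^{[2]}}$ is the pull-back of an ample line bundle on $\Pic^2(F)$.

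In positive characteristic, a nef line bundle is semiample if it is semiample on its exceptional locus \cite[Theorem 0.2]{Ke}. A line bundle which is semiample on all fibres of a projective morphism is relatively semiample \cite[Theorem 1.1]{CT}. Hence $\mathcal M$ is semiample over $\Sym^2\bP^1_s$. Its pull-back to $X$ defines $\pi$.
\end{proof}

\begin{lemma}\label{lem:flop}
The scheme $X'=\Proj_Y\bigoplus_{j\ge0}\pi_*N^{-j}$ is a smooth projective variety. It is isomorphic to $X$ over $Y\setminus\pi(\Sigma)$. Over each point of $\pi(\Sigma)$, its reduced fibre is a $\bP^1$ on which the transform $N'$ of $N$ has degree $-1$.
\end{lemma}

\begin{proof}
We may pass to the completed local ring $\hat\dO$ of $Y$ at $\pi(C)$. Let $I$ be the ideal of $C$. Since $\Sigma$ is Lagrangian, its normal bundle is $\Omega^1_\Sigma$, and hence $I/I^2\cong\dO^{\oplus2}\oplus\dO(2)$. Thus $H^1(I^n/I^{n+1}\otimes N^j)=0$ for $n\ge0$ and $j\ge-1$. So sections of these sheaves lift to the formal neighbourhood of $C$. By the theorem on formal functions, the graded ring of $\hat\dO$ is
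$$\bigoplus_nH^0(I^n/I^{n+1})\cong k[u,w,x,y,z]/(xy-z^2).$$

Lift a basis of $H^0(C,\dO(1))$ to formal sections $a_1,a_2$ of $N$. Using $H^0(I/I^2\otimes N^{-1})\cong H^0(C,\dO(1))$, lift the same basis to formal sections $b_1,b_2$ of $I\otimes N^{-1}$. Put $x_{ij}=a_ib_j$. Comparing graded rings, we obtain
$$\hat\dO=k[[u,w,x_{11},x_{12},x_{21},x_{22}]]/(x_{11}x_{22}-x_{12}x_{21},\ g),$$
where $g$ equals $x_{12}-x_{21}$ up to terms of order at least two.

The determinantal hypersurface has a small resolution which records the ratio $(b_1:b_2)$. One of its two charts is given by $x_{i1}=\alpha_i$ and $x_{i2}=\alpha_i\beta$. There $g$ equals $\alpha_1\beta-\alpha_2$ up to terms of order at least two in $u,w,\alpha_1,\alpha_2$. The other chart is similar. So the zero locus of $g$ in this resolution is regular. It is a small resolution of $\Spec\hat\dO$ with closed fibre $\bP^1$, and its bundle $\dO(1)$ is the transform of $N^{-1}$. It is therefore the $\Proj$ in question.
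\end{proof}

As $X'$ is smooth and isomorphic to $X$ in codimension one, it is irreducible symplectic.

\subsection{Proof of Theorem \ref{thm:example}}
Let $\Phi$ and $\Phi'$ be the quartic intersection forms of $X$ and $X'$ on
$$\Pic(X')\otimes\bC=\Pic(X)\otimes\bC=(\Pic(\tilde S)\otimes\bC)^\iota\oplus\bC e_1\oplus\bC e_2.$$
Zero-cycles of degree zero form the maximal divisible subgroup of $\CH_0$. So an isomorphism of graded Chow rings would make $\Phi$ linearly equivalent to $\pm\Phi'$. We also have $b_2=\rho=12$ for both varieties, so the same forms describe the cup product on the second $\ell$-adic cohomology. Both claims will therefore follow if we show that $\Phi$ is a product of two quadrics and $\Phi'$ is not.

\smallskip\noindent\emph{The form $\Phi$.}
Let $Q$ be the intersection form on $(\Pic(\tilde S)\otimes\bC)^\iota$, which has rank ten. For a class $h$ in this space, let $h_1$ and $h_2$ be its two pull-backs to $\hat X$. The divisors $e_1$ and $e_2$ are disjoint, and
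$$(h_1+h_2)^4=6Q(h)^2,\qquad (h_1+h_2)^2e_i^2=-4Q(h),\qquad e_i^4=c_2(\tilde S)=24.$$
Terms of odd degree in $e_i$ vanish. Evaluating on $h_1+h_2+x_1e_1+x_2e_2$ gives
$$4\Phi=6Q^2-24Q(x_1^2+x_2^2)+24(x_1^4+x_2^4)=6\,Q_+Q_-,$$
where
$$Q_\pm=Q-2x_1^2-2x_2^2\pm\sqrt8\,x_1x_2.$$
On the hyperplane $\lambda=0$, the quadrics $Q_\pm$ have rank at least eight, so they are irreducible. If they were proportional there, they would be equal, because $Q_+-Q_-$ has rank two. This is impossible: $\lambda$ does not divide $x_1x_2$, since $\lambda(N)=1$ and $x_1(N)=x_2(N)=0$.

\smallskip\noindent\emph{The difference $\Phi'-\Phi$.}
We compute on the closure of the graph in $X\times_YX'$. By the proof of Lemma \ref{lem:flop}, the difference $N'-N$ is represented there by a nonzero effective Cartier divisor $\Theta$, cut out by $(b_1,b_2)$. It lies over the curve $\pi(\Sigma)$. For reasons of dimension, its support is the whole family of surfaces $\bP^1\times\bP^1$ over this curve.

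Write $M\in\Pic(X)$ as $M_0+\lambda(M)N$. The bundle $M_0$ has degree zero on the rulings. It is trivial on their formal neighbourhoods by the vanishing of $H^1(I^n/I^{n+1})$, so it comes from $Y$. Thus $M_0^2\cdot\Theta=0$, and
$$\Phi'(M)-\Phi(M)=4\lambda(M)^3\,M_0\cdot\Theta\cdot(N^2+NN'+N'^2)+\lambda(M)^4(N'^4-N^4).$$
On $\bP^1\times\bP^1$ we have $N^2+NN'+N'^2=-1$. So the coefficient of $\lambda(M)^3$ is nonzero when $M_0$ is ample on $Y$. Hence $\Phi'$ is a nonzero multiple of $Q_+Q_-+\lambda^3\mu$, where $\mu$ is a nonzero linear form.

\smallskip\noindent\emph{Conclusion.}
Suppose that $\Phi'$ is a product of two quadrics. By unique factorization modulo $\lambda$, we can write
$$Q_+Q_-+\lambda^3\mu=(Q_++\lambda\alpha)(Q_-+\lambda\beta)$$
with linear forms $\alpha$ and $\beta$. Then $\lambda$ divides $Q_+\beta+Q_-\alpha$. As $Q_+$ and $Q_-$ are coprime modulo $\lambda$, this forces $\alpha=a\lambda$ and $\beta=b\lambda$ with $a,b\in\bC$. It follows that $bQ_++aQ_-+ab\lambda^2=\lambda\mu$. Reducing modulo $\lambda$ gives $a=b=0$, and hence $\mu=0$, a contradiction.\qed

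\begin{remark}
The fourfold $X$ violates (H1). If (H1) held, the endomorphism $p^2\phi^{-1}$ of $H^2_\cris(X/W)$ would reduce to the Cartier operator on the line $F^2=k\sigma$. The K3 surface $\tilde S$ is ordinary \cite{Cr1}, so this operator does not kill $\sigma$. Then $\phi$ would have a slope equal to two, although all slopes are one because $b_2=\rho$.
\end{remark}

\end{document}
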